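\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}

\begin{document}
\title{Rigidity of fibered quasi-isometries of auter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n\geq 3$ a quasi-isometry of $Aut(F_n)$ is a bounded distance from a left translation, provided it sends each geodesic ray of inner automorphisms to a set with finite image in $Out(F_n)$. No uniformity among the rays is assumed. Geometrically, the only quasi-isometries of the spine $X_n$ of auter space which are compatible with forgetting the basepoint are those coming from $Aut(F_n)$. This reduces the quasi-isometric rigidity of $Aut(F_n)$, which we do not settle, to a question about rays in one free subgroup. We also find all fiber-preserving quasi-isometries of the Torelli group $IA_n$. The outline follows work of Mosher and Whyte on once-punctured mapping class groups, with new arguments needed because the fibers are trees.
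\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F=F_n$ is the free group with basis $x_1,\ldots,x_n$, and $n\geq 3$. The groups $Out(F_n)$ and $Aut(F_n)$ act properly and cocompactly on two contractible complexes of marked graphs, the spine $K_n$ of outer space \cite{CV} and the spine $X_n$ of auter space \cite{HV}. Jensen \cite{J} proved that every finite subgroup of $Aut(F_n)$ has a contractible fixed point set in $X_n$, so the group determines this complex up to equivariant homotopy.

Conversely, one would like to recover the groups from the complexes. Bridson and Vogtmann \cite{BV1} showed that $Out(F_n)$ is the full group of simplicial automorphisms of $K_n$. Abstract commensurators were computed by Farb and Handel \cite{FH}, Horbez and Wade \cite{HW}, and Bridson and Wade \cite{BW}, and Guirardel and Horbez \cite{GH} proved that $Out(F_n)$ is rigid under measure equivalence. Quasi-isometric rigidity is known for mapping class groups \cite{BKMM}. As far as we know, it is open for both $Out(F_n)$ and $Aut(F_n)$ (cf.\ the problem list \cite{BV2}).

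We first fix terminology. Finitely generated groups carry left-invariant word metrics, so $Aut(F_n)$ is quasi-isometric to $X_n$. A quasi-isometry $f$ always comes with a quasi-inverse $\bar f$, and its \emph{constants} include those of $\bar f$. We identify $F$ with the group of inner automorphisms, so that $\phi g\phi^{-1}=\phi(g)$. The cosets $\phi F=F\phi$ are called \emph{fibers}. They are the coarse point preimages of the map $X_n\to K_n$ which forgets the basepoint. Our main result is

\begin{thm}\label{main}
Let $f$ be a quasi-isometry of $Aut(F_n)$. Suppose that for every geodesic ray $g_0,g_1,\ldots$ in $F$, the sequence $f(g_0),f(g_1),\ldots$ has finite image in $Out(F_n)$. Then there is a unique $\alpha\in Aut(F_n)$ such that
\[
\sup_{\phi}\, d(f(\phi),\alpha\phi)<\infty .
\]
This supremum is bounded in terms of $n$ and the constants of $f$.
\end{thm}

Left translations satisfy the hypothesis, so the theorem characterizes them.

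\begin{cor}\label{groups}
Let $H$ be a finitely generated group with a normal subgroup $M$. Suppose some quasi-isometry $H\to Aut(F_n)$ takes $M$ to a set at finite Hausdorff distance from $F$. Then there is a homomorphism $H\to Aut(F_n)$ with finite kernel and with image of finite index. In particular, $X_n$ is a cocompact $\underline{E}H$.
\end{cor}

The second half of the proof applies to many subgroups. Given a decomposition $F=P*\langle t\rangle$ and $u\in P$, the \emph{twist} $\rho_u$ is the automorphism which fixes $P$ and sends $t$ to $tu$. Call $\Gamma\leq Aut(F_n)$ \emph{rich} if it is finitely generated, contains $F$, and for every such decomposition the subgroup $\{u\in P:\rho_u\in\Gamma\}$ has limit set all of $\partial P$. This condition is modeled on the twist-rich subgroups of \cite{HW}. The group $Aut(F_n)$ is rich. So is $IA_n$, the kernel of $Aut(F_n)\to GL_n(\Z)$: it is finitely generated by a theorem of Magnus, and the subgroup in question is $[P,P]$. A quasi-isometry between rich subgroups \emph{preserves fibers} if, for some constant $C$, the image of each fiber is at Hausdorff distance at most $C$ from a fiber.

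\begin{thm}\label{rich}
Let $f\colon\Gamma\to\Gamma'$ be a quasi-isometry between rich subgroups of $Aut(F_n)$ which preserves fibers. There is a unique $\alpha\in Aut(F_n)$ such that the elements $f(\phi)^{-1}\alpha\phi$, $\phi\in\Gamma$, lie in a finite set. This set can be chosen to depend only on $\Gamma$, $\Gamma'$, $C$ and the constants of $f$.

Consequently $\alpha\Gamma\alpha^{-1}$ is commensurable with $\Gamma'$. The group of fiber-preserving quasi-isometries of $\Gamma$, taken modulo bounded distance, is the commensurator of $\Gamma$ in $Aut(F_n)$. For $\Gamma=IA_n$ it is $Aut(F_n)$.
\end{thm}

These results fall short of full quasi-isometric rigidity, because we do not prove that every quasi-isometry satisfies the hypothesis of Theorem \ref{main}. The corresponding statement is false in rank two. Indeed, $Aut(F_2)$ is commensurable with the mapping class group of a five-punctured sphere (see \cite{DFG}), $F_2$ is commensurable with one of the five point-pushing subgroups, and conjugation permutes these subgroups.

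The closest earlier work is that of Mosher and Whyte on once-punctured mapping class groups \cite{M1}, together with the results of Farb and Mosher \cite{FM} and Mosher \cite{M2} on fiber-preserving quasi-isometries of surface group extensions. From Whyte's argument in \cite{M1} we take the idea of intersecting the supports of top dimensional cycles (cf.\ also \cite{BKS}). There the fibers are planes and the cycles are unions of fibers, whereas our cycles see only lines in the fibers. The pseudo-Anosov dynamics used for surfaces is replaced here by a finiteness argument for clopen subsets of $\partial F$. Recovering a tree from such subsets is in the spirit of Cashen and Macura \cite{CM}.

\section{Top Cycles and Norms}

We use the standard cube structure on $K=K_n$ (see, for example, \cite[\S 2.1]{BoV}). A cube $\sigma$ consists of a marked graph, all of whose vertices have valence at least three, and a forest in that graph. A point of $\sigma$ gives each edge of the forest a length in $[0,1]$ and each other edge length $1$. Edges of length zero are collapsed. By \cite{CV}, $K$ is contractible of dimension $2n-3$.

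For $b\in K$ let $T_b$ be the universal cover of the corresponding metric graph. It is a tree with a free cocompact action of $F$, so its set of ends is $\partial F$. Write $T_\sigma$ for the combinatorial tree over the interior of $\sigma$, and $[\xi,\eta]_b$ or $[\xi,\eta]_\sigma$ for the line joining two distinct ends.

These trees form a polyhedral complex $E$ with a projection $p\colon E\to K$. Its cells are $\sigma\times v$ and $\sigma\times e$, where $v$ is a vertex and $e$ is an edge of $T_\sigma$. The codimension one faces of $\sigma\times e$ are the two cells $\sigma\times v$ with $v$ an endpoint of $e$, and the cells $\tau\times e$ with $\tau$ a codimension one face of $\sigma$ over which $e$ is not collapsed.

Three distinct ends have a center in each tree. This gives a section of $p$, onto which $E$ deformation retracts along geodesics. Thus $E$ is contractible of dimension $2n-2$, and $Aut(F_n)$ acts on it properly and cocompactly. We will use $E$ in place of $X_n$. Give $E$ and $K$ invariant path metrics. An orbit map $Aut(F_n)\to E$ is then a quasi-isometry under which fibers correspond to the trees $T_b$, up to uniformly bounded Hausdorff distance.

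\begin{lemma}\label{parallel}
For every $r$ there is an $r'$ with the following property. If $d(b,b')\leq r$, then $T_b$ and $T_{b'}$ are at Hausdorff distance at most $r'$, and so are $[\xi,\eta]_b$ and $[\xi,\eta]_{b'}$ for all $\xi\neq\eta$. Also, geodesic rays in $T_b$ and $T_{b'}$ with the same end are at finite Hausdorff distance.
\end{lemma}

\begin{proof}
Suppose $b$ and $b'$ lie in one closed cube $\sigma$. Both trees come from $T_\sigma$ by rescaling and collapsing edges, and this takes lines onto lines and rays onto rays. Hence each of the two lines is covered by the closed cells $\sigma\times e$ with $e\subset[\xi,\eta]_\sigma$, and each such cell meets both lines. The same applies to trees and to rays. In general, $b$ and $b'$ are joined by a chain of closed cubes whose length is bounded in terms of $r$.
\end{proof}

By a \emph{ray to $\xi$} we mean any subset of $E$ at finite Hausdorff distance from a geodesic ray to $\xi$ in one of the trees. The inclusion of a tree in $E$ is uniformly proper, so a ray determines its end.

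Chains will have coefficients in $\Z/2$ and may be infinite. We identify a chain with a set of cells, and its support is the union of those closed cells. A \emph{top cycle} of $E$ or $K$ is a cycle of dimension $2n-2$ or $2n-3$, respectively. The next fact is standard.

\begin{prop}\label{support}
A quasi-isometry $f$ of $E$ and its quasi-inverse induce mutually inverse bijections $f_*$ and $\bar f_*$ of the set of top cycles. The Hausdorff distance between $f(\supp z)$ and $\supp f_*z$ is bounded in terms of $n$ and the constants of $f$, and likewise for $\bar f$.
\end{prop}

\begin{proof}
Since $E$ is contractible and cocompact, a finite reduced cycle bounds a chain whose diameter is controlled by that of the cycle. By induction on dimension we obtain chain maps $f_\#$ and $\bar f_\#$ which send each cell to a finite chain lying a bounded distance from its image. In the same way we obtain chain homotopies, of bounded displacement, from both composites to the identity. All of these maps extend to infinite chains.

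There are no cells of dimension $2n-1$, so such a homotopy $D$ vanishes on top dimensional chains. For a top cycle $z$ this gives
\[
\bar f_\#f_\#z+z=\partial Dz+D\partial z=0,
\]
and similarly for the other composite. By construction $\supp f_\#z$ lies in a bounded neighborhood of $f(\supp z)$. Applying the same statement for $\bar f$ to the cycle $f_\#z$ gives the reverse inclusion.
\end{proof}

For a top cycle $z$ of $E$ and a top dimensional cube $\sigma$, let $z_\sigma\subset T_\sigma$ be the union of the edges $e$ with $\sigma\times e\in z$. For any set $c$ of top dimensional cubes and any $\xi\neq\eta$, put
\[
c\times[\xi,\eta]=\{\sigma\times e:\ \sigma\in c,\ e\subset[\xi,\eta]_\sigma\}.
\]

\begin{lemma}\label{lines}
\begin{enumerate}
\item If $z$ is a top cycle of $E$, then each $z_\sigma$ is a union of lines.
\item If $c$ is a top cycle of $K$, then $c\times[\xi,\eta]$ is a top cycle of $E$.
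\item If a ray to $\omega$ lies in a bounded neighborhood of $\supp(c\times[\xi,\eta])$, then $\omega\in\{\xi,\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The top dimensional cells having $\sigma\times v$ as a face are the cells $\sigma\times e$ with $e$ incident to $v$. So every vertex of $T_\sigma$ meets an even number of edges of $z_\sigma$, and each edge of $z_\sigma$ extends to a line in $z_\sigma$. This proves (1).

For (2), the faces $\sigma\times v$ cancel in pairs. If $\tau$ is a face of $\sigma$, an edge $e$ of $T_\tau$ comes from a unique edge of $T_\sigma$, and one lies on the line from $\xi$ to $\eta$ exactly when the other does. So the coefficient of $\tau\times e$ in the boundary is either zero or the coefficient of $\tau$ in $\partial c$, which is also zero.

In (3) the ray has bounded projection, so only finitely many cubes of $c$ are involved. By Lemma \ref{parallel}, the ray stays a bounded distance from a single line $[\xi,\eta]_b$.
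\end{proof}

\begin{lemma}\label{two}
There are a constant $r_0$ and a function $R$ with the following property. For every $b\in K$ there are top cycles $c_1,c_2$ of $K$ whose supports both come within $r_0$ of $b$, such that any point within $r$ of both supports is within $R(r)$ of $b$.
\end{lemma}

\begin{proof}
For $i=1,2$ consider the automorphisms which fix $x_i$ and send $x_j$ to $x_i^{p_j}x_jx_i^{q_j}$ for $j\neq i$. Their image $A_i$ in $Out(F_n)$ is free abelian of rank $2n-3$, so it acts freely on $K$. The quotient $K/A_i$ is homotopy equivalent to a torus of dimension $2n-3$, and so has a nonzero finite cycle of that dimension. Its preimage $c_i$ is a nonzero top cycle of $K$, whose support is at finite Hausdorff distance from an orbit of $A_i$.

We check that $A_1\cap A_2=1$. An element of the intersection acts trivially on homology, so $q_j=-p_j$ in both of its representatives. After composing with inner automorphisms, we may assume both representatives fix $x_1$ and $x_2$. They are then equal. For $j\geq3$ the equation $x_1^{p}x_jx_1^{-p}=x_2^{p'}x_jx_2^{-p'}$ forces $p=p'=0$, so the element is trivial.

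Now suppose the set of points within $r$ of both supports were unbounded. There would be infinitely many pairs $(a_1,a_2)\in A_1\times A_2$ with $a_1^{-1}a_2$ in a fixed finite set. Two pairs with the same product would give a nontrivial element of $A_1\cap A_2$. Hence that set is bounded, and the lemma follows by translating the pair $c_1,c_2$ and using cocompactness.
\end{proof}

We turn to the norms. Let $T$ be the Cayley tree of $F$. For a reduced word $w$, the \emph{cylinder} $C(w)\subset\partial F$ is the set of infinite reduced words beginning with $w$. The group $Aut(F_n)$ acts faithfully on $\partial F$, extending the action of $F$.

A clopen subset of $\partial F$ is \emph{proper} if it is neither empty nor all of $\partial F$. A proper clopen set $W$ has trivial stabilizer in $F$. To see this, suppose $g\neq1$ preserves $W$. Passing to the complement if necessary, assume $W$ contains the attracting fixed point of $g$. Then $W$ contains every point other than the repelling one, and so is all of $\partial F$. The same holds in any nonabelian free group of finite rank.

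For a clopen set $W$, let $|W|$ be the least $r\geq1$ such that $W$ is a union of cylinders of words of length $r$. As in \cite{J}, we need one norm which sees the basepoint and one which does not. For $\phi\in Aut(F_n)$ define
\[
|W|_\phi=|\phi^{-1}W|
\qquad\hbox{and}\qquad
\|W\|_\phi=\min_{g\in F}|W|_{\phi g}.
\]
Only finitely many clopen sets satisfy $|W|\leq r$. This has two consequences:
\begin{itemize}
\item[(N1)] The sets $W$ with $\|W\|_1\leq r$ form finitely many $F$-orbits.
\item[(N2)] If $|W|_\phi\leq r$ and $s$ lies in a given finite subset of $Aut(F_n)$, then $|W|_{\phi s}$ is bounded in terms of $r$ and that subset.
\end{itemize}

Fix a decomposition $F=P*\langle t\rangle$, and write ends as reduced words in $t$ and a basis of $P$. Let $U^\pm$ be the set of ends beginning with $t^{\pm1}$. The $F$-translates of $U^+$ and $U^-$ are the \emph{half-spaces} of $(P,t)$. Since $\partial F-U^+=tU^-$, the complement of a half-space is a half-space.

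The boundary $\partial F$ is the disjoint union of $\partial P$ and the sets $bU^+$ and $bU^-$ for $b\in P$. More generally, the sets $gbU^\pm$ correspond to the edges leaving the vertex $gP$ of the Bass-Serre tree. Applying a twist to a reduced word never cancels a letter $t^{\pm1}$. Therefore $\rho_u$ fixes $\partial P$ pointwise and
\begin{equation}\label{twist}
\rho_u(U^+)=U^+,\qquad \rho_u(U^-)=u^{-1}U^-.
\end{equation}
In particular, twists permute the half-spaces. So do the twists of $(P,t^{-1})$, which has the same half-spaces. The key to Theorem \ref{rich} is the following converse.

\begin{prop}\label{finite}
Let $\Gamma$ be rich and let $W$ be a proper clopen set. Suppose that, as $\theta$ ranges over the twists of $(P,t)$ and of $(P,t^{-1})$ which lie in $\Gamma$, the sets $\theta W$ fall into finitely many $F$-orbits. Then $W$ is a half-space of $(P,t)$.
\end{prop}

\begin{proof}
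Call $W$ \emph{simple} at the vertex $gP$ if $W$ or its complement is contained in one of the sets $gbU^\pm$, $b\in P$. Equivalently, the indicator function $1_W$ is constant outside that set.

\begin{claim}\label{simple}
$W$ is simple at all but finitely many vertices. If it is simple at every vertex, then it is a half-space.
\end{claim}

\begin{proof}
Let $g$ be the shortest element of $gP$. If $g$ is long enough, $1_W$ is constant on the set of ends beginning with $g$. Since $g$ ends in $t^{\pm1}$, that set is the complement of $gU^\mp$. This gives the first statement.

If $W$ is simple everywhere, choose at each vertex an outgoing edge such that $1_W$ is constant outside the corresponding half-space. Follow these edges, starting at $P$. If the path backtracks, then $1_W$ is constant on a half-space and on its complement, so $W$ is a half-space. Otherwise the half-spaces along the path are nested cylinders which shrink to a point. Then $1_W$ is constant off that point, and $W$ is not proper.
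\end{proof}

Suppose $W$ is not a half-space. The hypothesis is unaffected by translating $W$, so we may assume $W$ is not simple at $P$.

Let $\Theta$ be the group of twists of $(P,t)$ lying in $\Gamma$. The group $F\Theta$ acts on the Bass-Serre tree. By hypothesis, the stabilizer of $W$ in $F\Theta$ maps onto a finite index subgroup of $\Theta\cong F\Theta/F$. This stabilizer permutes the finitely many vertices at which $W$ is not simple, so a finite index subgroup of it fixes the vertex $P$. We conclude that there is a finite index subgroup $L$ of $\{u\in P:\rho_u\in\Gamma\}$ such that
\[
\hbox{for each }u\in L\hbox{ there is an }a\in P\hbox{ with }\rho_uW=aW.
\]
Since $\Gamma$ is rich, $L$ has limit set $\partial P$. The same conclusions hold with $t$ replaced by $t^{-1}$.

For $b\in P$, let $s^\pm(b)$ be $0$ if $bU^\pm$ misses $W$, be $1$ if $bU^\pm\subset W$, and be $*$ otherwise. When $b$ is close to a point $\xi\in\partial P$, the sets $bU^\pm$ are close to $\xi$, and so $s^\pm(b)=1_W(\xi)$. By (\ref{twist}), the equation $\rho_uW=aW$ implies
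\begin{equation}\label{status}
a(W\cap\partial P)=W\cap\partial P,\qquad s^+(ab)=s^+(b),\qquad s^-(abu)=s^-(b)
\end{equation}
for all $b\in P$. There are two cases.

\medskip
\noindent\emph{Case 1.} $W\cap\partial P$ is a proper subset of $\partial P$.

The first equation in (\ref{status}) gives $a=1$, and the last then shows that $s^-$ is constant on $L$. As $L$ accumulates at every point of $\partial P$, the function $1_W$ is constant on $\partial P$. This is a contradiction.

\medskip
\noindent\emph{Case 2.} $W\cap\partial P$ is empty or is all of $\partial P$.

Passing to the complement, assume it is empty. By compactness the sets $\Sigma^\pm=\{b:s^\pm(b)\neq0\}$ are finite. Since $W$ is not simple at $P$, we have $|\Sigma^+|+|\Sigma^-|\geq2$. Exchanging $t$ and $t^{-1}$ if necessary, assume $\Sigma^-$ is nonempty. From (\ref{status}),
\[
a\Sigma^+=\Sigma^+\qquad\hbox{and}\qquad a\Sigma^-u=\Sigma^-.
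\]
If $\Sigma^+$ is nonempty, then $a=1$ because $P$ is torsion free. Hence $\Sigma^-u=\Sigma^-$ for all $u$ in the infinite group $L$, which is impossible.

So $|\Sigma^-|\geq2$. The finite set $(\Sigma^-)^{-1}\Sigma^-$ then contains a nontrivial element, and it is invariant under conjugation by $L$. A finite index subgroup of $L$ therefore centralizes a nontrivial element of $P$, and is cyclic. This contradicts the fact that $L$ has limit set $\partial P$, since $P$ has rank $n-1\geq2$.
\end{proof}

\section{The rigidity lemmas}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rich}]
Lemma \ref{uniform} below shows that a quasi-isometry as in Theorem \ref{main} preserves fibers, with $C$ depending only on $n$ and its constants. Since $Aut(F_n)$ is rich, Theorem \ref{main} follows from Theorem \ref{rich}.

Let $f$ be as in Theorem \ref{rich}. Lemma \ref{boundary} associates to $f$ a homeomorphism $h$ of $\partial F$ which distorts norms by a bounded factor. Lemmas \ref{translation} and \ref{normalize} show that $h$ is induced by an automorphism $\alpha$, and Lemma \ref{close} supplies the finite set containing all $f(\phi)^{-1}\alpha\phi$.

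If $\alpha'$ has the same property, then $\alpha^{-1}\alpha'$ has only finitely many conjugates under $F$. It therefore fixes a finite index subgroup of $F$ pointwise, and is trivial because roots in $F$ are unique.

Since $f$ is coarsely onto, $\alpha\Gamma$ and $\Gamma'$ are at finite Hausdorff distance in $Aut(F_n)$. So are the subgroups $\alpha\Gamma\alpha^{-1}$ and $\Gamma'$, which means that they are commensurable. Conversely, if $\alpha$ commensurates $\Gamma$, then sending $\phi$ to a point of $\Gamma$ nearest to $\alpha\phi$ defines a fiber-preserving quasi-isometry of $\Gamma$. This identifies the two groups in the statement.

It remains to prove the five lemmas.
\end{proof}

\begin{lemma}\label{uniform}
A quasi-isometry $f$ satisfying the hypothesis of Theorem \ref{main} preserves fibers, with a constant depending only on $n$ and the constants of $f$.
\end{lemma}

\begin{proof}
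Regard $f$ as a quasi-isometry of $E$, and $T$ as the tree over the standard rose. The image of a geodesic ray in $T$ has bounded projection to $K$. By Lemma \ref{parallel} it is a bounded distance from a uniformly proper Lipschitz path in $T$. Such a path converges to an end and covers the geodesic ray to that end. Each excursion off this ray returns to its starting point, and so has bounded length.

We thus obtain a map $h\colon\partial F\to\partial F$ such that $f$ takes rays to $\xi$ to rays to $h\xi$. It follows that $\bar f$ takes rays to $h\xi$ to rays to $\xi$, and that $h$ is injective.

\begin{claim}\label{bundles}
The map $h$ is a bijection. If $c$ is a top cycle of $K$ and $\xi\neq\eta$, there are sets of cubes $c'$ and $c''$ such that
\[
f_*(c\times[\xi,\eta])=c'\times[h\xi,h\eta]
\qquad\hbox{and}\qquad
\bar f_*(c\times[h\xi,h\eta])=c''\times[\xi,\eta].
\]
\end{claim}

\begin{proof}
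Let $c$ be a nonzero top cycle of $K$, let $\omega\neq\omega'$ be any two ends, and put $z=\bar f_*(c\times[\omega,\omega'])$. Suppose $z_\sigma$ contains a ray to $\zeta$. By Proposition \ref{support}, the image of this ray stays a bounded distance from $\supp(c\times[\omega,\omega'])$. Lemma \ref{lines}(3) gives $h\zeta\in\{\omega,\omega'\}$.

Now $z$ is nonzero, each $z_\sigma$ is a union of lines, and $h$ is injective. So $\omega$ and $\omega'$ both lie in the image of $h$, and every nonempty $z_\sigma$ is the line joining their preimages. This shows that $h$ is onto and proves the second formula. The first follows by exchanging the roles of $f$ and $\bar f$.
\end{proof}

For the rest of the proof, ``near'' means within a distance bounded in terms of $n$ and the constants of $f$. Let $q$ and $q'$ be points of the same tree $T_b$, and choose $\xi,\eta$ so that both lie on $[\xi,\eta]_b$. Put $b'=pf(q)$. We will show that $pf(q')$ is near $b'$.

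By Lemma \ref{two} there is a top cycle $c$ of $K$ whose support passes near $b$. Then $q$ is near the support of $c\times[\xi,\eta]$, so $f(q)$ is near the support of $c'\times[h\xi,h\eta]$. By Lemma \ref{parallel}, $f(q)$ is near the line $[h\xi,h\eta]_{b'}$.

Next let $c_1,c_2$ be the cycles which Lemma \ref{two} provides at $b'$, and put $z_i=c_i\times[h\xi,h\eta]$. The point $f(q)$ is near $\supp z_i$. Hence $q$ is near the support of
\[
\bar f_*z_i=c_i''\times[\xi,\eta],
\]
and so $b$ is near a cube of $c_i''$. By Lemma \ref{parallel}, every point of $[\xi,\eta]_b$ is near $\supp\bar f_*z_i$. This applies to $q'$, so $f(q')$ is near $\supp z_i$. Thus $pf(q')$ is near the supports of both $c_1$ and $c_2$, and Lemma \ref{two} shows that it is near $b'$.

We have proved that $f(T_b)$ lies near $T_{b'}$. By Claim \ref{bundles} the same argument applies to $\bar f$, so $\bar f(T_{b'})$ lies near $T_b$. Together these bound the Hausdorff distance between $f(T_b)$ and $T_{b'}$.
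\end{proof}

From now on $f\colon\Gamma\to\Gamma'$ is as in Theorem \ref{rich}. The fibers $\psi F$ and $\psi sF=\psi Fs$ are at Hausdorff distance at most $d(1,s)$. It follows that $f(\phi F)$ is at Hausdorff distance at most $2C$ from $f(\phi)F$, and that $\bar f$ also preserves fibers.

\begin{lemma}\label{boundary}
There are a homeomorphism $h$ of $\partial F$ and a constant $\lambda$ such that
\[
\lambda^{-1}|W|_\phi\leq|hW|_{f(\phi)}\leq\lambda|W|_\phi
\]
for all $\phi\in\Gamma$ and all clopen sets $W$. The constant depends only on $\Gamma$, $\Gamma'$, $C$ and the constants of $f$. The homeomorphism associated to $\bar f$ is $h^{-1}$.
\end{lemma}

\begin{proof}
For $\phi\in\Gamma$ choose $f_\phi\colon F\to F$ with $f_\phi(1)=1$ and
\[
d(f(\phi g),f(\phi)f_\phi(g))\leq2C
\]
for all $g\in F$. The inclusions of $F$ in $\Gamma$ and $\Gamma'$ are uniformly proper. So the maps $f_\phi$ are coarse equivalences of the tree $T$ with uniform control, and hence are quasi-isometries with uniform constants.

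Let $h_\phi$ be the boundary map of $f_\phi$. Since $f_\phi$ fixes $1$, both $h_\phi$ and its inverse change the length of the common prefix of two ends by at most a fixed affine function. This gives a $\lambda$, independent of $\phi$, with
\[
\lambda^{-1}|W|\leq|h_\phi W|\leq\lambda|W|.
\]

Say that a sequence in $\Gamma$ or $\Gamma'$ converges to $\xi$ if it stays a bounded distance from a sequence in $F$ converging to $\xi$. If $g_i\to\xi$ in $F$, then $\phi g_i=\phi(g_i)\phi$ converges to $\phi\xi$. Thus $f(\phi g_i)$ converges to $f(\phi)h_\phi\xi$. It also stays a bounded distance from $f(\phi(g_i))$, which converges to $f(1)h_1\phi\xi$. Therefore
\[
h=f(\phi)h_\phi\phi^{-1}
\]
is independent of $\phi$, and $|hW|_{f(\phi)}=|h_\phi\phi^{-1}W|$. The inequalities follow. Finally, $f$ takes sequences converging to $\xi$ to sequences converging to $h\xi$, which gives the statement about $\bar f$.
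\end{proof}

\begin{lemma}\label{translation}
Let $\Gamma$ be rich and let $k$ be a homeomorphism of $\partial F$. Suppose that for every $r$ there is an $r'$ such that, for all $\phi\in\Gamma$ and all clopen $W$,
\[
\|W\|_\phi\leq r\quad\hbox{implies}\quad\|kW\|_\phi\leq r'\ \hbox{ and }\ \|k^{-1}W\|_\phi\leq r'.
\]
Then $k$ is translation by an element of $F$.
\end{lemma}

\begin{proof}
Let $U$ be a half-space of some decomposition $(P,t)$, and let $\theta$ range over the twists of $(P,t)$ and $(P,t^{-1})$ in $\Gamma$. These permute the half-spaces, which form two $F$-orbits, so $\|U\|_\theta$ is bounded. Hence $\|kU\|_\theta$ is bounded. By (N1), the sets $\theta^{-1}kU$ fall into finitely many $F$-orbits, and Proposition \ref{finite} shows that $kU$ is a half-space of $(P,t)$. The same holds for $k^{-1}$. So $k$ permutes the half-spaces of every decomposition.

First take $t=x_i$, with $P$ generated by the other basis elements. The half-spaces are the sets $H_e$ of ends lying beyond an oriented edge $e$ of $T$ labeled $x_i^{\pm1}$. Distinct oriented edges $e,e'$ of $T$ have the same initial vertex exactly when $H_{e'}$ is maximal among the sets of this form properly contained in $\partial F-H_e$. Since $k$ preserves inclusions and complements, it is the boundary map of an automorphism of $T$, which preserves labels up to inversion.

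Next let $x$ and $y$ be distinct basis elements. Take $t=x$, with $P$ generated by $y'=x^{-1}y$ and the remaining basis elements. When $xy'$ is substituted for $y$ in a reduced word, the only cancellations come from the subwords $x^{-1}y$ and $y^{-1}x$. Thus $U^+$ is
\[
V=C(x)\cup C(y).
\]
For $g\in F$ we have $k(gV)=g'(C(x^\epsilon)\cup C(y^\delta))$, where $g'$ is the image of the vertex $g$ and $\epsilon,\delta=\pm1$. This set must be a translate of $V$ or of its complement.

A set which consists of at least two of the directions at a vertex of $T$, and omits at least two, is not a union of directions at any other vertex. So $C(x^\epsilon)\cup C(y^\delta)$ is either $V$ or its complement. The complement has $2n-2>2$ directions, and therefore $\epsilon=\delta=1$. As $g$, $x$ and $y$ were arbitrary, our automorphism of $T$ preserves oriented labels. It is thus a translation.
\end{proof}

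\begin{lemma}\label{normalize}
The homeomorphism $h$ of Lemma \ref{boundary} is induced by an automorphism $\alpha$ of $F$.
\end{lemma}

\begin{proof}
Fix $g\in F$. We check that $k=h^{-1}gh$ satisfies the hypothesis of Lemma \ref{translation}. Suppose $\|W\|_\phi\leq r$, and choose $\phi_1\in\phi F$ with $|W|_{\phi_1}\leq r$. Then
\[
|ghW|_{gf(\phi_1)}=|hW|_{f(\phi_1)}\leq\lambda r.
\]
The point $gf(\phi_1)$ lies in the fiber $f(\phi_1)F$, so it is within $2C$ of $f(\phi_2)$ for some $\phi_2\in\phi F$. By (N2), $|ghW|_{f(\phi_2)}\leq r''$ for a number $r''$ independent of $\phi$ and $W$. Lemma \ref{boundary} now gives
\[
\|kW\|_\phi\leq|kW|_{\phi_2}\leq\lambda r''.
\]
Replacing $g$ by $g^{-1}$ gives the same bound for $k^{-1}$.

Hence $h^{-1}Fh\subset F$. Applying this to $\bar f$, and using the richness of $\Gamma'$, we get $hFh^{-1}\subset F$. So conjugation by $h$ induces an automorphism $\alpha$ of $F$, and the homeomorphism $\alpha^{-1}h$ commutes with $F$. It therefore fixes the attracting fixed point of every nontrivial element of $F$. These points are dense in $\partial F$, so $h=\alpha$.
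\end{proof}

\begin{lemma}\label{close}
The elements $f(\phi)^{-1}\alpha\phi$ lie in a finite subset of $Aut(F_n)$ which depends only on $\lambda$.
\end{lemma}

\begin{proof}
Put $\beta=f(\phi)^{-1}\alpha\phi$. Applying Lemma \ref{boundary} to $W=\phi C(x)$ gives $|\beta C(x)|\leq\lambda$ for each of the $2n$ letters $x=x_i^{\pm1}$. There are only finitely many possibilities for these $2n$ sets, so it suffices to show that they determine $\beta$.

Suppose an automorphism $\gamma$ fixes every $C(x)$. Applying $\gamma$ to the equation $\partial F-C(x)=xC(x^{-1})$ gives
\[
xC(x^{-1})=\gamma(x)C(x^{-1}).
\]
A proper clopen set has trivial stabilizer in $F$, so $\gamma(x)=x$. Thus $\gamma$ is the identity.
\end{proof}

Both theorems are now established, and we finish with the corollary.

\begin{proof}[Proof of Corollary \ref{groups}]
Let $f\colon H\to Aut(F_n)$ be the given quasi-isometry. For $\gamma\in H$, the map $\phi\mapsto f(\gamma\bar f(\phi))$ is a quasi-isometry of $Aut(F_n)$ whose constants do not depend on $\gamma$. The coset $\gamma M=M\gamma$ is at finite Hausdorff distance from $M$, so this map takes $F$ into a bounded neighborhood of $F$. By Theorem \ref{main}, it is a uniformly bounded distance from left translation by a unique element $\mu(\gamma)$. Uniqueness makes $\mu$ a homomorphism.

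Evaluating at $f(1)$ shows that $d(\mu(\gamma)f(1),f(\gamma))$ is bounded independently of $\gamma$. So $\mu$ is a quasi-isometry, and it has finite kernel and image of finite index. Hence $H$ acts properly and cocompactly on $X_n$. The main theorem of \cite{J} says that $X_n^G$ is contractible for every finite subgroup $G$ of $Aut(F_n)$. This applies to the image of each finite subgroup of $H$.
\end{proof}

\end{document}
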